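# Simply connected curves on affine toric surfaces, via Hölder's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arzhantsev and Zaidenberg proved that every irreducible simply connected curve on a complex affine toric surface is, up to an automorphism, an orbit closure of a one-dimensional subtorus. Their proof rests on the Abhyankar–Moh–Suzuki and Lin–Zaidenberg theorems. We give a short proof that uses neither, and so proves both as a special case. Topology forces certain negative powers of the curve's equation to be non-integrable, and Hölder's inequality then forces the curve to be quasihomogeneous.

## 1. The theorem and its previous proof

Varieties are complex, curves are closed and reduced, and toric surfaces are normal.

**Theorem** (Arzhantsev–Zaidenberg [AZ, Theorem 3.7]). *Let $X$ be an affine toric surface with acting torus $T$, and let $C\subset X$ be an irreducible simply connected curve. Then some automorphism of $X$ takes $C$ to the closure of a non-closed orbit of a one-dimensional subtorus of $T$. In particular, $C$ is the closure of a non-closed orbit of a regular $\mathbb G_m$-action on $X$.*

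**Previous work.** For $X=\mathbb C^2$ this is the theorem of Abhyankar–Moh [AM] and Suzuki [Su] when $C$ is smooth, and of Lin–Zaidenberg [LZ] when $C$ is singular. The smooth case has many proofs, including short ones by Rudolph [Ru] and Gurjar [Gu]. The singular case has been proved using:

- Teichmüller theory [LZ];
- knot theory [NR];
- the theory of open surfaces and the logarithmic Bogomolov–Miyaoka–Yau inequality [GM, Ko, Pa].

For general $X$, the only proof I know is that of [AZ]. It assumes both plane theorems and the classification of *reducible* simply connected plane curves. It then computes the stabilizers of six types of curves, proves conjugacy results in the de Jonquières group, and normalizes the curve case by case.

**What is new.** The statement is that of [AZ], and the contribution is the proof. It uses none of the classification results or theories just listed, and no structure theory of $\operatorname{Aut}(\mathbb C^2)$. The plane and its quotients are treated together, as are smooth and singular curves. The main step is Proposition 2, whose proof by an integral estimate is, to my knowledge, new even for the plane.

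The background needed is textbook material: homology, de Rham cohomology, Puiseux series, the existence of resolutions of surfaces, and the list of affine toric surfaces.

**Borrowed ideas.** Studying a plane curve through its cyclic covers goes back to Zariski [Zar]. The first half of Lemma 1 is a standard argument of Smith theory; compare [Za, §5]. Inequality (3) is a relative of Bean's discriminant bound for binary forms [Be]. Minimizing degrees under triangular automorphisms is classical; see for instance [Ka]. Passing to the preimage of $C$ in the plane, and the count in Section 5, follow [AZ].

Call a curve of the form
$$\{(\xi t^a,\eta t^b):t\in\mathbb C\},\qquad a,b\in\mathbb Z_{\ge0},\quad \xi,\eta\in\mathbb C,$$
with non-constant parametrization, a *monomial curve*. It is the closure of the non-closed orbit of $(\xi,\eta)$ under the subtorus $\{\operatorname{diag}(t^a,t^b)\}$.

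## 2. A divergent integral

Functions are integrated with respect to Lebesgue measure.

**Lemma 1.** *Let $f\in\mathbb C[x,y]$ be non-constant and squarefree, and suppose that $D=\{f=0\}$ has $H_1(D;\mathbb Z)=0$. Then for every prime $\ell$ and every integer $k\ge1$,*
$$\int_{\mathbb C^2}|f|^{-2k/\ell}=\infty .$$

*Proof.* The surface $Y=\{z^\ell=f(x,y)\}\subset\mathbb C^3$ is irreducible and has finitely many singular points. Identify $D$ with $Y\cap\{z=0\}$. We first show that $H_2(Y;\mathbb C)=0$.

Lift a triangulation of $(\mathbb C^2,D)$ to $Y$. The group $\mathbb Z/\ell$ permutes the cells outside $D$ freely. Hence the chain complex $K=C_*(Y,D;\mathbb F_\ell)$ consists of free modules over
$$\mathbb F_\ell[\mathbb Z/\ell]\cong\mathbb F_\ell[\tau]/(\tau^\ell).$$
Each quotient $\tau^jK/\tau^{j+1}K$, for $0\le j<\ell$, is therefore isomorphic to $K/\tau K=C_*(\mathbb C^2,D;\mathbb F_\ell)$. The second homology of this complex is $H_1(D;\mathbb F_\ell)=0$, so the long exact sequences give $H_2(K)=0$. An affine curve has no second homology, so $H_2(Y;\mathbb F_\ell)=0$. Since $H_2(Y;\mathbb Z)$ is finitely generated, $H_2(Y;\mathbb C)=0$.

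Now use complex coefficients. Let $\tilde Y\to Y$ be a resolution of the singular points, with exceptional curve $E$ (possibly empty). Write $\tilde Y=S\setminus B$, where $S$ is a smooth projective surface and $B$ is a curve. Since
$$H_2(\tilde Y,E)=H_2(Y,\operatorname{Sing}Y)=H_2(Y)=0,$$
the components of $E$ span $H_2(\tilde Y)$.

Suppose the integral is finite. Then the non-zero rational form $\Omega=z^{-k}\,dx\wedge dy$ is square integrable on $S$. A pole along a curve is not square integrable, so $\Omega$ is holomorphic on $S$. Thus $\Omega$ and $\bar\Omega$ are closed, and both have integral zero over every compact complex curve. This has two consequences.

- The class of $\Omega$ vanishes in $H^2(B)$. By the exact sequence $H^2_c(\tilde Y)\to H^2(S)\to H^2(B)$, it is represented by a closed form $\omega$ with compact support in $\tilde Y$.
- The class of $\bar\Omega$ vanishes in $H^2(\tilde Y)$, so $\bar\Omega=d\theta$ on $\tilde Y$.

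Stokes' theorem now gives the contradiction
$$0<\int_S\Omega\wedge\bar\Omega=\int_{\tilde Y}\omega\wedge d\theta=0.\qquad\square$$

## 3. Hölder's inequality forces quasihomogeneity

**Proposition 2.** *Let $f$ and $D$ be as in Lemma 1, with $f$ monic of degree $M$ in $y$. Suppose that the roots of $f$ have Puiseux expansions at $x=\infty$ of the form*
$$y_i(x)=c_ix^\rho+(\text{terms of lower degree}),\qquad i=1,\dots,M, \tag{1}$$
*where $\rho>1$, and that some permutation $\sigma$ satisfies $c_{\sigma(i)}\ne c_i$ for all $i$. Define the polynomials*
$$\Delta(x)=\prod_{i\ne j}(y_i-y_j),\qquad h(x)=\frac1M\sum_i y_i .$$
*Then $\Delta$ has exactly one root $x_0$, and the automorphism $(x,y)\mapsto(x-x_0,\;y-h(x))$ takes every irreducible component of $D$ to a monomial curve.*

*Proof.* Put $N=M(M-1)$, which is positive because $\sigma$ has no fixed point. By (1), the non-zero polynomial $\Delta$ has degree at most $\rho N$.

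For $0<\varepsilon<1$ and $\Delta(x)\ne0$, let
$$I(x)=\int_{y\in\mathbb C}|f(x,y)|^{-2(1+\varepsilon)/M}.$$
An affine substitution shows that, for $i\ne j$,
$$\int_{y\in\mathbb C}|(y-y_i)(y-y_j)|^{-1-\varepsilon}=A\,|y_i-y_j|^{-2\varepsilon},
\qquad A=\int_{y\in\mathbb C}|y(y-1)|^{-1-\varepsilon}<\infty .$$
Let $\Gamma$ be a non-empty set of ordered pairs $(i,j)$, $i\ne j$, in which all $M$ indices occur equally often. The integrand of $I(x)$ is the geometric mean, over $(i,j)\in\Gamma$, of the functions $|(y-y_i)(y-y_j)|^{-1-\varepsilon}$. Hölder's inequality therefore gives
$$I(x)\le A\prod_{(i,j)\in\Gamma}|y_i-y_j|^{-2\varepsilon/|\Gamma|}. \tag{2}$$
Taking all $N$ pairs, we get
$$I(x)\le A\,|\Delta(x)|^{-2\varepsilon/N}. \tag{3}$$
Taking the $M$ pairs $(i,\sigma(i))$ and using (1), we get
$$I(x)=O(|x|^{-2\varepsilon\rho})\qquad(x\to\infty). \tag{4}$$

Let $\nu$ be the largest multiplicity of a root of $\Delta$, with $\nu=0$ if there is none. Suppose that $\nu<\rho N$. Then every $\varepsilon$ slightly larger than $1/\rho$ satisfies
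$$\varepsilon<1,\qquad \varepsilon\nu/N<1,\qquad \varepsilon\rho>1 .$$
For such $\varepsilon$, the function $I$ is locally integrable by (3) and integrable near infinity by (4). Hence
$$\int_{\mathbb C^2}|f|^{-2(1+\varepsilon)/M}<\infty.$$
Fractions with prime denominator are dense, so we may choose $(1+\varepsilon)/M=k/\ell$ with $\ell$ prime. This contradicts Lemma 1.

Thus $\nu\ge\rho N\ge\deg\Delta$, which means that
$$\Delta(x)=c\,(x-x_0)^{\rho N},\qquad c\ne0 .$$

Substitute $x=x_0+t^a$ with $a=M!$. The roots $y_i$ branch only at $x_0$, so they become single-valued holomorphic functions of $t\neq0$. They are bounded near $t=0$, since $f$ is monic, and are $O(|t|^{a\rho})$ at infinity. So they are polynomials in $t$ of degree at most $a\rho$.

The $N$ differences $y_i-y_j$ have product $c\,t^{a\rho N}$. Each is therefore a monomial of degree exactly $a\rho$. Averaging over $j$ gives $y_i-h(x)=\eta_i t^{a\rho}$ for constants $\eta_i$. The image of $D$ is thus the union of the monomial curves $\{(t^a,\eta_it^{a\rho})\}$. $\square$

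## 4. Proof of the theorem

Topologically, an irreducible affine curve is obtained from its normalization, a punctured compact Riemann surface, by identifying finitely many points. Each identification raises the first Betti number. So if the curve is simply connected, its normalization is $\mathbb C$ and the normalization map is a homeomorphism.

A polynomial without zeros is constant. Hence $(\mathbb C^*)^2$ contains no such curve, and on $\mathbb C\times\mathbb C^*$ they are the lines $\mathbb C\times\{c\}$. The theorem holds for these two surfaces.

Every other affine toric surface is $X=\mathbb C^2/G$, where $G$ is a finite cyclic group of diagonal matrices, possibly trivial, acting freely off the origin [Fu, §2.2]. The torus $T$ is the image of the diagonal torus. Let $\pi\colon\mathbb C^2\to X$ be the quotient map, and put $D=\pi^{-1}(C)$.

**Step 1: the shape of $D$.** If $\pi(0)\notin C$, then $D\to C$ is an unramified covering, so $D$ is a disjoint union of copies of $C$. If $\pi(0)\in C$, then $D\setminus\{0\}$ is a finite covering of $C\setminus\{\pi(0)\}$, a topological punctured plane. It is therefore a disjoint union of punctured planes. Since $\pi$ is proper, the origin fills each puncture.

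In both cases the irreducible components of $D$ are homeomorphic to $\mathbb C$, and two of them can meet only at the origin. In particular, $H_1(D;\mathbb Z)=0$.

Fix a component $Z$. It has an injective polynomial parametrization $\gamma(t)=(p(t),q(t))$. Also $\pi(Z)=C$, so the components of $D$ are the curves $gZ$ with $g\in G$.

Call an automorphism of $\mathbb C^2$ *equivariant* if it commutes with $G$. Such an automorphism descends to $X$. It suffices to find one that takes $Z$ to a monomial curve, because the image of a monomial curve in $X$ consists of a one-dimensional orbit of a subtorus and a fixed point in its closure.

**Step 2: minimizing the degrees.** Put $m=\deg p$ and $n=\deg q$, giving all constants degree $0$. After applying an equivariant automorphism, assume that $m+n$ is as small as possible. The hypotheses are symmetric in $x$ and $y$, so assume $m\le n$.

If $m=0$, then $Z$ is a line $x=\text{const}$, which is a monomial curve. So let $m>0$ and put $\rho=n/m\ge 1$.

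If $\rho$ is an integer, then $(x,y)\mapsto(x,y-cx^\rho)$ lowers $n$ for a suitable $c$. By minimality this map is not equivariant. Hence:
$$\text{if }\rho\in\mathbb Z,\text{ then some }g=\operatorname{diag}(\lambda,\mu)\in G\text{ has }\mu\ne\lambda^\rho. \tag{5}$$

**Step 3: the case $\rho>1$.** The curve $Z$ has equation $\prod_{p(t)=x}(y-q(t))=0$, and similarly for each $gZ$. So the squarefree equation $f$ of $D$ can be taken monic in $y$, and its roots have expansions (1) with every $c_i\ne0$.

The multiset $\{c_i\}$ is invariant under multiplication by some number other than $1$:

- If $\rho\notin\mathbb Z$, continuation around a large circle permutes the roots and multiplies their leading coefficients by $e^{2\pi\sqrt{-1}\,\rho}\neq1$.
- If $\rho\in\mathbb Z$, the element $g$ in (5) permutes the roots by $y_i(x)\mapsto\mu\,y_i(x/\lambda)$. This multiplies their leading coefficients by $\mu\lambda^{-\rho}\neq1$.

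This supplies the permutation $\sigma$, so Proposition 2 applies. It remains to check that its automorphism is equivariant.

Any $\operatorname{diag}(\lambda,\mu)\in G$ maps the fibre of $D$ over $x$ onto the fibre over $\lambda x$, multiplying $y$ by $\mu$. Hence the unique root of $\Delta$ satisfies $\lambda x_0=x_0$, and the mean of the roots satisfies $h(\lambda x)=\mu h(x)$. These two identities say that $(x,y)\mapsto(x-x_0,y-h(x))$ commutes with $\operatorname{diag}(\lambda,\mu)$, as required.

**Step 4: the case $\rho=1$.** We show that $Z$ is a line through the origin. Take $g$ as in (5), so that $\lambda\ne\mu$. The leading coefficient $v\in\mathbb C^2$ of $\gamma$ has both entries non-zero, so $v$ and $gv$ are linearly independent.

The curves $Z$ and $gZ$ have degree $m$. Each has a single point at infinity, namely $[v]$ and $[gv]$ respectively. In particular they are distinct, and $gZ$ has an equation
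$$F=L^m+(\text{terms of degree}<m),$$
where $L$ is a linear form with kernel $\mathbb C\,gv$.

The polynomial $F(\gamma(t))$ has degree $m^2$, and by Step 1 it vanishes only where $\gamma(t)=0$. After translating $t$, we therefore have $\gamma(0)=0$ and $F(\gamma(t))=c\,t^{m^2}$. Thus $Z$ and $gZ$ have intersection number $m^2$ at the origin. Moreover,
$$L(\gamma(t))^m=c\,t^{m^2}+(\text{terms of degree}\le m^2-m).$$
If $L(\gamma(t))$ had a second-highest term, of degree $j>0$, its $m$-th power would have a non-zero term of degree $m^2-m+j$. This is excluded, and $L(\gamma(0))=0$. So $L(\gamma(t))$ is a scalar multiple of $t^m$.

Write $\gamma(t)=wt^r+\dots+vt^m$ with $w\ne0$, and suppose that $r<m$. Then $L(w)=0$, so $w$ is proportional to $gv$. Both entries of $w$ are thus non-zero, so $w$ and $gw$ are linearly independent.

At the origin, $Z$ and $gZ$ are then branches of multiplicity $r$ with distinct tangents. Their intersection number is $r^2<m^2$, a contradiction. Hence $\gamma(t)=vt^m$, and $Z$ is a line through the origin, which is a monomial curve. This proves the theorem. $\blacksquare$

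## 5. Consequences

Up to the diagonal torus, a monomial curve is one of the four lines $x=0$, $x=1$, $y=0$, $y=1$, or a curve
$$Z_{a,b}=\{(t^a,t^b)\}=\{y^a=x^b\}$$
with $a,b\ge1$ coprime.

For trivial $G$ this gives the two plane theorems. An irreducible simply connected plane curve is equivalent to a line or to $Z_{a,b}$ with $a,b\ge2$, since $Z_{1,b}$ and $Z_{a,1}$ are graphs of polynomials. If it is smooth, it is equivalent to a line.

For completeness we also derive the finiteness statement [AZ, Theorem 3.9].

**Corollary.** *Up to automorphisms, an affine toric surface contains only finitely many curves isomorphic to $\mathbb A^1$.*

*Proof.* The surfaces $(\mathbb C^*)^2$ and $\mathbb C\times\mathbb C^*$ are clear. Otherwise let $G$ be generated by $\operatorname{diag}(\zeta,\zeta^e)$, where $\zeta$ has order $d$, $0\le e<d$ and $\gcd(d,e)=1$. By the theorem we need only consider the smooth curves among the $\pi(Z_{a,b})$.

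The coordinate ring of $\pi(Z_{a,b})$ is spanned by the powers $t^s$ with $s$ in the semigroup
$$\Sigma=\{ai+bj:\ i,j\ge0,\ d\mid i+ej\}.$$
If the curve is smooth, this ring is normal, so $\Sigma$ is generated by its least positive element $\delta=ai+bj$. Since $da,db\in\Sigma$, we have $\delta\mid d$.

If $i,j>0$, then $a+b\le d$, which leaves finitely many pairs $(a,b)$.

Otherwise, by symmetry, let $j=0$. Then $d\mid i$, which forces $a=1$ and $\delta=d$. Since $(d-e)+b\in\Sigma$, we get $b\equiv e\pmod d$. So $(x,y)\mapsto(x,y-x^b)$ is equivariant, and it takes $Z_{1,b}$ to the line $y=0$. $\square$
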